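\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb, amscd, amsmath, amsthm, hyperref}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\cc{{\bf C}}
\def\co{\colon\thinspace}
\def\cs{\mathbin{\#}}
\def\cala{\mathcal{A}}
\def\calm{\mathcal{M}}
\def\caln{\mathcal{N}}
\def\cals{\mathcal{S}}
\def\calt{\mathcal{T}}
\def\mbar{\overline{\mathcal{M}}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\spinct}{\mathfrak{t}}
\newcommand{\Spc}{Spin$^c$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Unique decomposition in $\qq$--homology cobordism]{Unique decomposition in the rational homology cobordism group of 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

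\begin{abstract}
Let $\Theta$ be the rational homology cobordism group of rational homology 3--spheres, in either the smooth or the topological category. Call a rational homology sphere \emph{negligible} if it is one end of a rational homology cobordism whose metabolizer is the direct sum of subgroups of the homology of the two ends. Integer homology spheres are examples. We prove that the negligible classes form a subgroup $\caln$ and that $\Theta/\caln\cong\zz^\infty\oplus\zz_2^\infty$. In particular, all odd torsion and all divisible subgroups of $\Theta$ lie in $\caln$.

This follows from a unique decomposition theorem, which takes the place of the primary decomposition that Kim and Livingston showed to fail. Every class has a canonical linking form, a subquotient of the linking form of each representative. This form has a canonical decomposition into atoms, and every relation in $\Theta$ cancels atoms in pairs. The resulting homomorphisms to $\zz$ detect classes of arbitrarily high nilpotent depth on which the Casson--Gordon signatures give no obstruction.
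\end{abstract}

\maketitle

\section{Introduction.}

In~\cite{lisca}, Lisca used Donaldson's theorem to find all the relations among lens spaces in the smooth rational homology cobordism group $\Theta^3_\qq$. They are consequences of relations with at most two terms, and the lens spaces generate a copy of $\zz^\infty\oplus\zz_2^\infty$. Much less is known about the full group. For instance, it is not known whether it has elements of finite order greater than two, or subgroups isomorphic to $\qq$; see~\cite{gl}. Here we show that Lisca's pattern holds for all rational homology spheres, smoothly and topologically, modulo the following classes.

\vskip.05in
\noindent{\bf Definition.} A rational homology sphere $Y$ is \emph{negligible} if there is a rational homology cobordism $W$ from $Y$ to some $Y'$ for which the kernel of $H_1(Y)\oplus H_1(Y')\to H_1(W)$ is the direct sum of a subgroup of $H_1(Y)$ and a subgroup of $H_1(Y')$.
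\vskip.05in

Any manifold cobordant to an integer homology sphere is negligible, and we know of no other examples.

As an illustration, suppose that each of $Y_1,\dots,Y_n$ has first homology of prime order and that $Y_1\cs\cdots\cs Y_n$ bounds a topological rational homology ball. We will see that the summands can be grouped into pairs with each $Y_i\cs Y_j$ negligible. Thus no nonzero multiple of $L(3,1)$ bounds such a ball, although the linking form of $4L(3,1)$ is metabolic.

Let $\Theta$ denote either $\Theta^3_\qq$ or its topological counterpart $\widehat\Theta^3_\qq$, and let $\caln\subset\Theta$ be the set of classes of manifolds that are negligible in the chosen category. Our main result is this.

\begin{theorem}\label{main}
There is a set $\calt$ with an involution $\alpha\mapsto\bar\alpha$, a nontrivial linking form $G_\alpha$ for each $\alpha\in\calt$, with $G_{\bar\alpha}\cong-G_\alpha$, and a homomorphism
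$$\nu\co\Theta\to\cala=\zz[\calt]/\langle\alpha+\bar\alpha\rangle$$
with the following properties.
\begin{enumerate}
\item A manifold $Y$ is negligible if and only if $\nu(Y)=0$. In particular, $\caln$ is a subgroup.
\item Write $\nu(x)=\alpha_1+\cdots+\alpha_r$ with $r$ minimal. For every representative $Y$ of $x$ there is an isotropic subgroup $U\subset H_1(Y)$ with $U^\perp/U\cong G_{\alpha_1}\oplus\cdots\oplus G_{\alpha_r}$.
\item $\Theta/\caln\cong\zz^\infty\oplus\zz_2^\infty$.
\end{enumerate}
\end{theorem}

We call the linking form in (2) the \emph{core} of $x$, its summands \emph{atoms}, and the elements of $\calt$ \emph{types}. Types are defined by cobordisms, and many types can share one linking form.

\begin{corollary}\label{maincor}\
\begin{enumerate}
\item Every class outside $\caln$ is detected by a homomorphism from $\Theta$ to $\zz$ or to $\zz_2$. Hence $\caln$ contains every element of odd order, twice every element of finite order, and every divisible subgroup.
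\item If $2x\notin\caln$, then the first homology of every representative of $nx$ requires at least $|n|$ generators.
\item If $Y_1\cs\cdots\cs Y_n$ is negligible and the orders $|H_1(Y_i)|$ are pairwise relatively prime, then each $Y_i$ is negligible.
\end{enumerate}
\end{corollary}

Our starting point is the work of Kim and Livingston~\cite{kl} on the map $\Phi\co\oplus_p\Theta^3_{\zz[1/p]}\to\Theta^3_\qq$. The Witt group $W(\qq/\zz)$ of linking forms is the direct sum of its primary parts, but they proved that $\Phi$ has infinitely generated cokernel. Theorem~\ref{main} accounts for this. The group $\cala$ is a direct sum indexed by \emph{finite sets} of primes, namely the sets of prime divisors of the orders $|G_\alpha|$, and the image of $\Phi$ maps into the summands indexed by single primes. In the smooth category every nonempty finite set occurs. On the other hand, Corollary~\ref{maincor}(3) says that a primary decomposition, when it exists, is unique modulo $\caln$; compare the discussion in~\cite[Appendix A.4]{cha}.

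The groups involved fit into a commutative diagram of surjections, with hats marking the topological category.
$$\begin{CD}
\Theta^3_\qq @>>> \widehat\Theta^3_\qq @>>> W(\qq/\zz)\\
@VVV @VVV @|\\
\Theta^3_\qq/\caln @>>> \widehat\Theta^3_\qq/\widehat\caln @>>> W(\qq/\zz)
\end{CD}$$
It is conjectured in~\cite{kl} that the upper right arrow is an isomorphism. The example of $L(3,1)$ shows that it is not.

We have not determined $\caln$, so Theorem~\ref{main} stops short of computing $\Theta$. Two questions remain: is $\widehat\caln=0$, and is the smooth group $\caln$ the image of $\Theta^3_\zz$? Positive answers would show that $\widehat\Theta^3_\qq$ and $\Theta^3_\qq/\Theta^3_\zz$ are both isomorphic to $\zz^\infty\oplus\zz_2^\infty$. Nor do we know whether every core is the full linking form of some representative.

The closest earlier result is that of Aceto, Celoria and Park~\cite{acp}. They proved that each smooth class generated by lens spaces has a representative whose first homology embeds in that of every other, and they asked whether this holds for all classes. Theorem~\ref{main}(2) gives every class a canonical group with this embedding property. Golla and Larson~\cite{gl} found homological criteria for linear independence in $\Theta^3_\qq$. Sato and Yasuhara~\cite{sy} proved a unique decomposition theorem for concordance groups of links. In their setting the pairing is provided by annuli, which can be deleted from a concordance. Here both the pairing and its uniqueness have to be extracted from the fundamental group of the cobordism.

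\vskip.05in
\noindent{\bf Outline.} Section~\ref{secdef} sets up cobordisms with several boundary components. In Section~\ref{secmetab} we prove that their metabolizers are generated by elements supported on at most two components. Section~\ref{secatoms} constructs cores and atoms, and Section~\ref{secproof} proves Theorem~\ref{main}. None of this uses gauge theory. The remaining sections give obstructions and examples.
\begin{itemize}
\item Section~\ref{secobs} shows that negligible manifolds satisfy the Casson--Gordon inequality and, in the smooth case, have constant $d$--invariant on a coset of a metabolizer. It also relates $d$--invariants to atoms, and extends $d\co\Theta^3_\zz\to\zz$ canonically over $\Theta^3_\qq$.
\item Section~\ref{seclens} shows that $L(n,1)$ is a single smooth atom when $n>1$ is square free. It follows that manifolds bounding topological rational homology balls generate a $\zz^\infty$ summand of the cokernel of $\Phi$.
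\item Section~\ref{secdeep} constructs, for every $k$, a $\zz^\infty$ summand of $\widehat\Theta^3_\qq$ generated by differences of manifolds that have the same Casson--Gordon signatures, and whose commutator subgroups agree modulo the $k$th term of the lower central series.
\end{itemize}

\section{Definitions}\label{secdef}

Manifolds are compact and oriented. Until Section~\ref{secobs} we fix one of the two categories. A \emph{$\qq$--sphere} is a closed connected 3--manifold with finite first homology. For a $\qq$--sphere $Y$, let $H(Y)=H^1(Y,\qq/\zz)$. We call its elements \emph{characters}, and when convenient we regard their values as roots of unity. The linking form identifies $H(Y)$ with $H_1(Y)$, and so gives a nonsingular symmetric form $\beta$ on $H(Y)$. The group $H(-Y)$ is the same, with form $-\beta$, and $H(Y\cs Y')=H(Y)\oplus H(Y')$. A subgroup $U$ is \emph{isotropic} if $U\subset U^\perp$, in which case $U^\perp/U$ inherits a nonsingular form. It is a \emph{metabolizer} if $U=U^\perp$.

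\begin{definition}
A \emph{junction} is a connected 4--manifold $W$ with $H_1(W,\qq)=H_2(W,\qq)=0$ whose boundary is a nonempty disjoint union of $\qq$--spheres $Y_i$. We write $\calm(W)\subset\oplus_iH(Y_i)$ for the image of $H^1(W,\qq/\zz)$.
\end{definition}

The following operations produce junctions from junctions.
\begin{itemize}
\item \emph{Puncturing.} Remove an open ball, adding a boundary component $S^3$.
\item \emph{Drilling.} Remove a tubular neighborhood of an arc from $Y_i$ to $Y_j$, where $i\ne j$. This replaces these components by $Y_i\cs Y_j$, and changes neither $\pi_1$, $H_2$, nor $\calm$. Such arcs exist in the topological case because $W$ can be smoothed away from a point~\cite{fq}.
\item \emph{Gluing.} Identify one component $Y$ of $\partial W$ with one component $-Y$ of $\partial W'$, assuming that some boundary remains. By the Mayer--Vietoris sequence, the union is a junction and
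\begin{equation}\label{glue}
\calm(W\cup_YW')=\{(x,x')\mid (y,x)\in\calm(W),\ (y,x')\in\calm(W')\text{ for some }y\in H(Y)\}.
\end{equation}
\end{itemize}

Repeated drilling turns a junction into a rational homology ball. Conversely, 3--handles attached to a rational homology ball along connected sum spheres give a junction. Thus $\sum[Y_i]=0$ in $\Theta$ if and only if the disjoint union of the $Y_i$ bounds a junction.

For a rational homology ball, $\calm(W)$ is a metabolizer~\cite{cg2}. By drilling, the same is true for every junction. Taking annihilators, we see that
\begin{equation}\label{proj}
\text{the projection of $\calm(W)$ to $H(Y_i)$ is }\big(\calm(W)\cap H(Y_i)\big)^\perp.
\end{equation}
It follows that $Y$ is negligible exactly when it is a boundary component of a junction $W$ for which $\calm(W)\cap H(Y)$ is a metabolizer of $H(Y)$.

\section{Metabolizers for junctions}\label{secmetab}

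For a character $\chi$, let $\cc_\chi$ be the associated one-dimensional module, and let $h^i(X,\chi)=\dim H^i(X,\cc_\chi)$.

\subsection{Choosing an extension of a character}
A character on the boundary of a junction can have many extensions, and their twisted Betti numbers can be arbitrarily large. The next lemma selects a good extension. Its last step is the reduction modulo $p$ used by Casson and Gordon~\cite{cg1,cg2}. The use of a Fox determinant is in the spirit of Turaev's theorem that the torsion of a $\qq$--sphere determines its linking form~\cite{turaev}.

\begin{lemma}\label{average}
Let $G$ be a finitely generated group with finite abelianization, let $K\subset G$ be a subgroup, and let $\chi_0$ be a character of $G$ whose order is a power of a prime $p$. There is a character $\chi$ of $p$--power order, equal to $\chi_0$ on $K$, for which $H^1(G,\cc_\chi)\to H^1(K,\cc_\chi)$ is injective.
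\end{lemma}

\begin{proof}
Let $A$ be the largest quotient of $G$ that is an abelian $p$--group, let $B\subset A$ be the image of $K$, and let $C=A/B$. The quotient of $H_1(G)$ by the image of $K$ has order $m|C|$, with $m$ prime to $p$.

Choose generators $x_1,\dots,x_n$ of $G$, giving a surjection $K*F\to G$ with $F$ free of rank $n$. The vectors of exponent sums of the $x_j$ in elements of the kernel form a sublattice of $\zz^n$ of index $m|C|$. Choose $r_1,\dots,r_n$ in the kernel that give a basis of this sublattice. Let $\partial_j\co K*F\to\zz[A]$ be the crossed homomorphism that vanishes on $K$ and has $\partial_jx_i=\delta_{ij}$. Set
$$D=\det(\partial_jr_i)=\sum_{a\in A}D_a\,a\in\zz[A].$$
The augmentation of $D$ is $\pm m|C|$.

Suppose that $f$ is a crossed homomorphism from $G$ to a $\zz[A]$--module and that $f$ vanishes on $K$. Then $\sum_j(\partial_jr_i)f(x_j)=f(r_i)=0$ for all $i$. Multiplying by the adjugate matrix gives
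\begin{equation}\label{kills}
D\cdot f(x_j)=0\quad\text{for all }j.
\end{equation}
Apply this first to $f(g)=\bar g-1\in\zz[C]$. It shows that the image of $D$ in $\zz[C]$ is invariant under multiplication by $C$. All coefficients of that image are therefore equal, and their common value is $\pm m$. The coefficient of the identity gives $\sum_{a\in B}D_a=\pm m$.

Now average $\chi(D)$ over the characters $\chi$ of $A$ that agree with $\chi_0$ on $B$. The result is $\sum_{a\in B}D_a\chi_0(a)$. Roots of unity of $p$--power order are congruent to $1$ modulo the prime over $p$ in the ring of cyclotomic integers. So the average is congruent to $\pm m$, and is nonzero. Hence $\chi(D)\ne0$ for one of these characters.

For this $\chi$, a class in the kernel of $H^1(G,\cc_\chi)\to H^1(K,\cc_\chi)$ is represented by a crossed homomorphism that vanishes on $K$. By \eqref{kills} it is zero.
\end{proof}

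\subsection{Characters on junctions}

\begin{lemma}\label{euler}
Let $\chi$ be a character of a junction $W$ that is nontrivial on exactly $s\ge1$ boundary components. If $H^1(W,\cc_\chi)\to H^1(\partial W,\cc_\chi)$ is injective, then
$$h^2(W,\chi)=h^1(W,\chi)+2-s.$$
\end{lemma}

\begin{proof}
If $\partial W$ has $N$ components, then $b_3(W)=N-1$, and $W$ has Euler characteristic $2-N$. We have $h^0=h^4=0$. The exact sequence of the pair gives $H^1(W,\partial W,\cc_\chi)\cong H^0(\partial W,\cc_\chi)$, which has dimension $N-s$. By duality and complex conjugation, $h^3=N-s$. Thus $-h^1+h^2-(N-s)=2-N$.
\end{proof}

\begin{theorem}\label{two}
For every junction $W$, the group $\calm(W)\subset\oplus_iH(Y_i)$ is generated by elements that have at most two nonzero coordinates.
\end{theorem}

\begin{proof}
Let $g\in\pi_1(W)$ be nonzero in $H_1(W)$, and choose a character $\chi_0$ of prime power order with $\chi_0(g)\ne1$. The cyclic group $K=\langle g\rangle$ has $H^1(K,\cc_{\chi_0})=0$. Lemma~\ref{average} therefore gives a character $\chi$ with $\chi(g)\ne1$ and $h^1(W,\chi)=0$.

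So the characters with $h^1(W,\chi)=0$ have trivial common kernel in $H_1(W)$, and hence they generate $H^1(W,\qq/\zz)$. If such a character is nontrivial on $s\ge1$ boundary components, then $2-s\ge0$ by Lemma~\ref{euler}.
\end{proof}

\section{Cores and atoms}\label{secatoms}

\subsection{Reduced junctions}
Fix a $\qq$--sphere $Y$, and consider the isotropic subgroups $\calm(W)\cap H(Y)$ as $W$ ranges over all junctions having $Y$ as a boundary component.

\begin{definition}
A \emph{marking} of $Y$ is one of these subgroups $U$ that is maximal under inclusion. The \emph{core} of $(Y,U)$ is the linking form $U^\perp/U$. A junction $W$ with marked boundary components $(Y_i,U_i)$ is \emph{reduced} if $U_i\subset\calm(W)$ for all $i$.
\end{definition}

Markings exist because $H(Y)$ is finite. The manifolds $Y$ and $-Y$ have the same markings.

\begin{lemma}\label{reduce}
For each marked $(Y,U)$ there is a junction $E$ with boundary $Y\sqcup-Y$ and
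$$\calm(E)=\{(x,x')\in U^\perp\oplus U^\perp\mid x-x'\in U\}.$$
If $\sum[Y_i]=0$, then for any markings the $(Y_i,U_i)$ together bound a reduced junction.
\end{lemma}

\begin{proof}
Choose $W$ with $\calm(W)\cap H(Y)=U$. After puncturing or drilling, $\partial W=Y\sqcup Z$ with $Z$ connected. Let $E=W\cup_Z-W$, and apply \eqref{glue} and \eqref{proj}. For the second statement, take any junction bounded by the $Y_i$ and glue the appropriate $E$ to each boundary component.
\end{proof}

Let $W$ be reduced, and let $C_i=U_i^\perp/U_i$. By maximality, $\calm(W)\cap H(Y_i)=U_i$. By \eqref{proj}, $\calm(W)$ is the preimage in $\oplus U_i^\perp$ of an isotropic subgroup
$$\mbar(W)\subset\oplus_iC_i.$$
This subgroup meets each $C_i$ trivially and projects onto each $C_i$. Gluing two reduced junctions along $(Y,U)$ and $(-Y,U)$ gives a reduced junction, and \eqref{glue} then holds with $\mbar$ and $U^\perp/U$ in place of $\calm$ and $H(Y)$.

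For $i\ne j$, the group $\mbar(W)\cap(C_i\oplus C_j)$ meets both summands trivially. It is therefore the graph of an isomorphism
$$\phi_{ij}\co V_{ij}\to V_{ji},\qquad V_{ij}\subset C_i,\quad V_{ji}\subset C_j.$$
The graph is isotropic, so $\phi_{ij}$ changes the sign of the linking form. We call the $V_{ij}$ the \emph{blocks} of $C_i$ determined by $W$.

\begin{prop}\label{blocks}
Each $C_i$ is the orthogonal direct sum $\oplus_{j\ne i}V_{ij}$, and $\mbar(W)$ is the direct sum of the graphs of the $\phi_{ij}$ with $i<j$.
\end{prop}

\begin{proof}
By Theorem~\ref{two} the graphs generate $\mbar(W)$. Projecting to $C_i$, we see that the $V_{ij}$ generate $C_i$. Let $x\in V_{ij}$ and $y\in V_{il}$, with $j\ne l$. The elements $x+\phi_{ij}x$ and $y+\phi_{il}y$ of $\mbar(W)$ pair to $\beta(x,y)$, so $\beta(x,y)=0$. An element of $V_{ij}$ that lies in the sum of the other blocks is thus orthogonal to all of $C_i$, and is zero. So the first sum is direct, and the second is then direct as well.
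\end{proof}

\subsection{Comparing two junctions}
An orthogonal decomposition of a linking form is far from unique. The decompositions that come from junctions, however, are compatible with one another.

\begin{prop}\label{compatible}
Let $C_0$ be the core of $(Y_0,U_0)$. Suppose that two reduced junctions $W$ and $W'$, each having $(Y_0,U_0)$ as a boundary component, determine the decompositions $C_0=\oplus_jV_{0j}$ and $C_0=\oplus_kV'_{0k}$. Then
$$V_{0j}=\oplus_k(V_{0j}\cap V'_{0k}).$$
Moreover, each $\phi_{0j}(V_{0j}\cap V'_{0k})$ is a block of $C_j$ for some reduced junction.
\end{prop}

\begin{proof}
We may assume that $C_0\ne0$, so that both junctions have other boundary components. Call these $Y_j$ and $Y'_k$. Form the reduced junction $W''=W\cup_{Y_0}-W'$. We compute the blocks of $C_j$ that it determines, using \eqref{glue}.

An element of $\mbar(W'')$ supported on $Y_j$ and $Y_l$ comes from some $y\in C_0$ with $(y,0)\in\mbar(W')$. This forces $y=0$, so the block belonging to $Y_l$ is still $V_{jl}$. An element supported on $Y_j$ and $-Y'_k$ has the form $(\phi_{0j}y,\phi'_{0k}y)$ with $y\in V_{0j}\cap V'_{0k}$, and every such $y$ occurs. So the block belonging to $-Y'_k$ is $\phi_{0j}(V_{0j}\cap V'_{0k})$.

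Applying Proposition~\ref{blocks} to $W''$ and to $W$ gives
$$\bigoplus_{l\ne0,j}V_{jl}\ \oplus\ \bigoplus_k\phi_{0j}(V_{0j}\cap V'_{0k})\ =\ C_j\ =\ \bigoplus_{l\ne0,j}V_{jl}\ \oplus\ \phi_{0j}(V_{0j}).$$
Comparing orders completes the proof.
\end{proof}

Let $C$ be the core of $(Y,U)$. Reduced junctions determine only finitely many different decompositions of $C$, and $(-Y,U)$ has the same ones. By Proposition~\ref{compatible}, the orthogonal projections onto all the blocks of all these decompositions commute. The decompositions therefore have a common refinement.

\begin{definition}
An \emph{atom} of $(Y,U)$ is a nonzero subgroup of $C$ obtained by intersecting one block from each of these decompositions.
\end{definition}

Thus $C$ is the orthogonal direct sum of its atoms, and every intersection of blocks is a sum of atoms. Any two distinct atoms lie in different blocks for some reduced junction.

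\begin{prop}\label{match}
In a reduced junction, each $\phi_{ij}$ carries the atoms in $V_{ij}$ to the atoms in $V_{ji}$.
\end{prop}

\begin{proof}
An atom $a\subset V_{ij}$ is an intersection of subgroups $V_{ij}\cap V'$, with each $V'$ a block. By Proposition~\ref{compatible}, $\phi_{ij}(a)$ is an intersection of blocks, and so is a sum of atoms. Let $b$ be one of them. For the same reason $\phi_{ji}(b)$ is a nonzero sum of atoms. It lies in $a$, so it equals $a$.
\end{proof}

We say that the junction \emph{matches} $a$ with $\phi_{ij}(a)$. Every atom of every boundary component is matched with exactly one atom, which belongs to a different component.

\section{The decomposition theorem}\label{secproof}

\subsection{Types}
Consider triples $(Y,U,a)$, where $a$ is an atom of $(Y,U)$. Write $(Y,U,a)\sim(Y',U',a')$ if some reduced junction has $(Y,U)$ and $(-Y',U')$ as two of its boundary components and matches $a$ with $a'$. The junction is allowed to have further boundary components.

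This relation is reflexive, by the junction $E$ of Lemma~\ref{reduce}. It is symmetric, by reversing orientation. It is transitive, by gluing along $Y'$ and applying \eqref{glue}. A \emph{type} is an equivalence class, and $\calt$ is the set of types. We drop markings from the notation, and write $[Y,a]$ for the type of $(Y,U,a)$.

For $\alpha=[Y,a]$, set $\bar\alpha=[-Y,a]$, and let $G_\alpha$ be $a$ with its linking form. These are well defined, the latter up to isometry. The group $\cala$ is a direct sum of one copy of $\zz$ for each pair $\alpha\ne\bar\alpha$ and one copy of $\zz_2$ for each $\alpha=\bar\alpha$. Define
$$\nu(Y,U)=\sum_a\,[Y,a]\in\cala,$$
the sum being over the atoms of $(Y,U)$. Clearly $\nu(-Y,U)=-\nu(Y,U)$.

Atoms matched by a reduced junction have types $\alpha$ and $\bar\alpha$. By Lemma~\ref{reduce} and Proposition~\ref{match}, any relation $\sum[Y_i]=0$ in $\Theta$ therefore gives $\sum\nu(Y_i,U_i)=0$, for every choice of markings. Hence $\nu(Y,U)$ depends only on the class of $Y$, and $\nu\co\Theta\to\cala$ is a homomorphism.

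\subsection{Atoms of one manifold do not cancel}

\begin{prop}\label{nocancel}
If $a$ and $b$ are distinct atoms of $(Y,U)$, then $[Y,a]\ne[-Y,b]$.
\end{prop}

\begin{proof}
Choose a reduced junction $W$, with boundary components $Y=Y_0,Y_1,Y_2,\dots$, for which $a\subset V_{01}$ and $b\subset V_{02}$. Let $a'=\phi_{01}(a)$ and $b'=\phi_{02}(b)$. Suppose that $[Y,a]=[-Y,b]$. Then
$$[-Y_1,a']=[Y,a]=[-Y,b]=[Y_2,b'].$$
So there is a reduced junction $W'$ that has $-Y_1$ and $-Y_2$, with the same markings, as two of its boundary components, and that matches $a'$ with $b'$ by an isomorphism $\psi$.

Drill $W$ between $Y_1$ and $Y_2$, and drill $W'$ between $-Y_1$ and $-Y_2$. Glue the results along $Y_1\cs Y_2$ to obtain a junction $W''$. By \eqref{glue}, $\calm(W'')\cap H(Y)$ contains $U$.

Now choose $0\ne x\in a$, and set
$$x_1=\phi_{01}(x),\qquad x_2=\psi(x_1),\qquad y=\phi_{20}(x_2)\in b.$$
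Then $(x+y,x_1,x_2,0,\dots)\in\mbar(W)$ and $(x_1,x_2,0,\dots)\in\mbar(W')$. Lift $x+y$, $x_1$ and $x_2$ to characters. By \eqref{glue}, the lift of $x+y$ lies in $\calm(W'')\cap H(Y)$. It does not lie in $U$, since $a\cap b=0$ implies $x+y\ne0$. This contradicts the maximality of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each element of $\cala$ has a unique expression, up to order, as a sum $\alpha_1+\cdots+\alpha_r$ with $\alpha_i\ne\bar\alpha_j$ for all $i\ne j$. This is its shortest expression. By Proposition~\ref{nocancel}, the sum defining $\nu(Y,U)$ has this form. Since $U^\perp/U$ is the orthogonal sum of its atoms, (2) follows.

In particular, $\nu(Y)=0$ if and only if the core is trivial for one, and then for every, marking. A metabolizer of the form $\calm(W)\cap H(Y)$ is automatically maximal. So, by the last statement of Section~\ref{secdef}, $Y$ is negligible if and only if it has a marking with trivial core. This proves (1).

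Thus $\Theta/\caln$ is a countable subgroup of $\cala$. Its torsion subgroup is a $\zz_2$--vector space. Its quotient by torsion embeds in a free abelian group, and so is free. Hence it is a direct sum of copies of $\zz$ and $\zz_2$.

It remains to see that there are infinitely many of each. If $|H_1(Y)|$ is a prime $p$, then $U=0$ and $H(Y)$ is a single atom, of order $p$. For $p\equiv3\pmod4$, the linking form of $L(p,1)$ is not isometric to its negative. So its type has $\alpha\ne\bar\alpha$, and these lens spaces generate a copy of $\zz^\infty$ in $\Theta/\caln$. For $p\equiv1\pmod4$, choose $q$ with $q^2\equiv-1\pmod p$. Then $L(p,q)\cong-L(p,q)$, and these lens spaces generate a copy of $\zz_2^\infty$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
For (1), use the coordinates of $\nu$. For (2), some type $\alpha\ne\bar\alpha$ has nonzero coefficient in $\nu(x)$. So the core of $nx$ contains $|n|$ copies of $\pm G_\alpha$, and this core is a subquotient of the homology of every representative. For (3), the order of each atom of $Y_i$ divides $|H_1(Y_i)|$, so the elements $\nu(Y_i)$ involve disjoint sets of coordinates of $\cala$.
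\end{proof}

The illustration in the introduction also follows. If each $Y_i$ has a single atom and $\sum\nu(Y_i)=0$, then the types can be grouped into pairs $\alpha,\bar\alpha$.

\section{Obstructions from signatures and $d$--invariants}\label{secobs}

\subsection{Casson--Gordon signatures}
Let $\sigma(Y,\chi)$ be the Casson--Gordon signature~\cite{cg1}. It vanishes when $\chi$ is trivial. If $\chi$ is a character of finite order on a 4--manifold $X$, then the sum of $\sigma$ over the components of $\partial X$ is, up to sign, the difference of the twisted and ordinary signatures of $X$. This holds for topological $X$ as well~\cite[Chapter 14B]{wall}.

\begin{prop}\label{cg}
Let $U$ be a marking of $Y$, and let $\chi_0\in U$ be a nontrivial character of prime power order. Then $|\sigma(Y,\chi_0)|\le1+h^1(Y,\chi_0)$. In particular, if $Y$ is negligible, this holds for all such characters in some metabolizer.
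\end{prop}

\begin{proof}
Choose a junction $W$ with boundary $Y\sqcup Z$ and $\calm(W)\cap H(Y)=U$. Let $G$ be the quotient of $\pi_1(W)$ by the normal closure of $\pi_1(Z)$. The character $\chi_0$ extends to $G$, and by taking a primary part we may assume that the extension has prime power order. Apply Lemma~\ref{average}, with $K$ the image of $\pi_1(Y)$, to obtain $\chi$.

A crossed homomorphism $\pi_1(W)\to\cc_\chi$ restricts to a homomorphism on each conjugate of $\pi_1(Z)$, and so vanishes there. Thus $H^1(W,\cc_\chi)=H^1(G,\cc_\chi)$, and this group injects into $H^1(Y,\cc_{\chi_0})$. Lemma~\ref{euler} with $s=1$ gives $|\sigma(Y,\chi_0)|\le h^2(W,\chi)\le1+h^1(Y,\chi_0)$.
\end{proof}

\subsection{$d$--invariants}
For the rest of this section and the next, the category is smooth. For a $\qq$--sphere or a junction, the Bockstein identifies the group of characters with $H^2(\,\cdot\,,\zz)$. So the characters act freely and transitively on the finite nonempty set of \Spc--structures. We use two consequences of~\cite{os}.
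\begin{itemize}
\item If $\spinct$ is a \Spc--structure on a junction, then $\sum_id(Y_i,\spinct|_{Y_i})=0$.
\item The second difference
$$\Delta(\spinc;x,y)=d(Y,\spinc+x+y)-d(Y,\spinc+x)-d(Y,\spinc+y)+d(Y,\spinc)$$
is congruent to $\pm2\beta(x,y)$ modulo $2\zz$.
\end{itemize}
For marked $(Y,U)$, let $\cals(Y,U)$ be the set of $\spinc$ for which $d(Y,\cdot)$ is constant on $\spinc+U$.

\begin{lemma}\label{coset}
If $(Y,U)$ is a boundary component of a reduced junction $W$, then $\cals(Y,U)$ is the set of \Spc--structures that extend over $W$. It is a coset of $U^\perp$.
\end{lemma}

\begin{proof}
The structures that extend form a coset of $U^\perp$, by \eqref{proj}. An extension can be changed by any $u\in U$ on $Y$ without changing it on the other boundary components. So, by the first property, this coset lies in $\cals(Y,U)$. Conversely, if $\spinc$ and $\spinc+x$ lie in $\cals(Y,U)$, then $\Delta(\spinc;x,u)=0$ for all $u\in U$. By the second property, $x\in U^\perp$.
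\end{proof}

In particular, the $d$--invariant of a negligible manifold is constant on a coset of a metabolizer. The proof of part (2) below is the four-term argument of~\cite{kl}.

\begin{theorem}\label{dthm}\
\begin{enumerate}
\item The average of $d(Y,\cdot)$ over $\cals(Y,U)$ defines a homomorphism $\Theta^3_\qq\to\qq$ that equals $d$ on integer homology spheres.
\item Let $V$ be a block of the core of $(Y,U)$, and let $x,y\in U^\perp$ represent elements of $V$ and $V^\perp$. Then $\Delta(\spinc;x,y)=0$ for all $\spinc\in\cals(Y,U)$.
\item If $(Y,U)$ and $(Y',U')$ each have one atom, and these have the same type, then the multisets of values of $d$ on $\cals(Y,U)$ and $\cals(Y',U')$ differ by a translation.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Average the identity $\sum_id(Y_i,\spinct|_{Y_i})=0$ over all \Spc--structures on a reduced junction. By Lemma~\ref{coset}, the restrictions to $Y_i$ are uniformly distributed over $\cals(Y_i,U_i)$. So the averages sum to zero. By Lemma~\ref{reduce} this applies to every relation in $\Theta^3_\qq$ and every choice of markings.

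(2) Take a reduced junction $W$ with $Y=Y_0$ and $V=V_{01}$, and extend $\spinc$ to $\spinct$. By Proposition~\ref{blocks}, $x$ extends to a character $\tilde x$ that is trivial on every $Y_j$ with $j\ge2$, and $y$ extends to a character $\tilde y$ that is trivial on $Y_1$. Add the identities for $\spinct$ and $\spinct+\tilde x+\tilde y$, and subtract those for $\spinct+\tilde x$ and $\spinct+\tilde y$. The terms from each $Y_j$ with $j\ge1$ cancel, leaving $\Delta(\spinc;x,y)=0$.

(3) Take a reduced junction that has $Y$ and $-Y'$ in its boundary and matches their cores. Changing $\spinct$ by the graph of the matching does not alter it on the other boundary components. So it does not alter $d(Y,\spinct|_Y)-d(Y',\spinct|_{Y'})$. This identifies the two functions on the cores, up to a constant. (Values are counted once for each coset of the marking.)
\end{proof}

\section{Lens spaces and topologically trivial examples}\label{seclens}

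Let $L_n=-L(n,1)$ be $n$--surgery on the unknot. For a suitable affine identification of its \Spc--structures with $\zz_n$, we have~\cite{os}
$$d(L_n,i)=\frac{(2i-n)^2-n}{4n},\qquad0\le i\le n.$$

\begin{prop}\label{lens}
If $n>1$ is square free, then $H(L_n)$ is a single atom. Thus every nonempty finite set of primes is the set of prime divisors of $|G_\alpha|$ for some smooth type $\alpha$.
\end{prop}

\begin{proof}
The marking is zero, since $|U|^2$ divides $n$. If there were two atoms, some block would have order $a$, where $n=ab$ and $a,b>1$. This block is generated by $b\in\zz_n$, and its orthogonal complement by $a$. Since $a+b\le n$, the formula gives $\Delta(0;b,a)=2ab/n=2$. This contradicts Theorem~\ref{dthm}(2).
\end{proof}

Kim and Livingston showed that the manifolds bounding topological rational homology balls have infinite image in the cokernel of $\Phi$. We can now split off a summand. Let $D$ be the untwisted positive Whitehead double of the right-handed trefoil, and let $N_n=L_n\cs-S^3_n(D)$. Since $D$ is topologically slice~\cite{fq}, $N_n$ bounds a topological rational homology ball.

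\begin{theorem}
Let $n$ range over an infinite set of pairwise relatively prime, odd, square free, composite integers. The $N_n$ freely generate a direct summand of $\Theta^3_\qq$, and also of the cokernel of $\Phi$.
\end{theorem}

\begin{proof}
The knot $D$ has genus one and $\tau(D)=1$~\cite{hedden}. So its surgery invariants are $V_0=1$ and $V_i=0$ for $i>0$; see~\cite{hw}. By~\cite{nw}, the $d$--invariants of $S^3_n(D)$ are those of $L_n$, except that the value at $i=0$ is lowered by $2$.

Record how often the maximum and the minimum of $d$ are attained. Since $n\ge15$ is odd, the result is $(1,2)$ for $L_n$, $(2,1)$ for $-L_n$, and $(2,2)$ for $S^3_n(D)$. Let $\lambda_n$ be the type of $L_n$. By Theorem~\ref{dthm}(3), $\lambda_n\ne\bar\lambda_n$. An atom of $S^3_n(D)$ of order $n$ would be its entire character group, so for the same reason none has type $\lambda_n$ or $\bar\lambda_n$.

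The coefficient of $\lambda_n$ in $\nu$ is therefore a homomorphism $f_n\co\Theta^3_\qq\to\zz$ with $f_n(N_n)=1$. It vanishes on every manifold whose homology has order not divisible by $n$. In particular, it vanishes on the other $N_m$ and on the image of $\Phi$. Only finitely many $f_n$ are nonzero on a given class, so together they give the required retractions.
\end{proof}

\section{Examples beyond abelian invariants}\label{secdeep}

We now work in the topological category. Write $\pi'$ for the commutator subgroup of a group $\pi$, and $\gamma_k\pi$ for its lower central series, with $\gamma_1\pi=\pi$. Let $p\ge7$ be a prime with $p\equiv3\pmod4$, and let $M_p=L(p,1)\cs L(p,1)$.

\begin{theorem}\label{deep}
Fix $k\ge2$. For each such $p$ there is a $\qq$--sphere $Y_p$, with an isometry $H(Y_p)\cong H(M_p)$, such that the following hold.
\begin{enumerate}
\item Corresponding abelian covers of $Y_p$ and $M_p$ have equivariantly isomorphic first homology, and corresponding characters have equal Casson--Gordon signatures. The groups $\pi/\gamma_k(\pi')$ are isomorphic for $\pi=\pi_1(Y_p)$ and $\pi=\pi_1(M_p)$.
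\item The manifolds $Y_p\cs-M_p$ freely generate a direct summand of $\widehat\Theta^3_\qq$, and hence also of $\Theta^3_\qq$.
\end{enumerate}
\end{theorem}

The point will be that $M_p$ has two atoms and $Y_p$ has only one. The construction is infection by a string link, as in~\cite{cft}, using Milnor's iterated commutators~\cite{milnor}. The obstruction is a Massey product, expressed by triangular matrices as in~\cite{dwyer}. We drop the subscript $p$.

\subsection{The construction}
Let $P$ be a disk with $k+1$ holes, numbered $0,\dots,k$. Let $F=\pi_1(P)$, with the standard basis $x_0,\dots,x_k$. The handlebody $Q=P\times[0,1]$ has meridian disks $D_i$ dual to the $x_i$, each the product of an arc with $[0,1]$. Embed $Q$ in $M$ so that each $x_i$ represents an element $g_i\in\pi_1(M)'$, to be chosen later.

For $i\ge1$, let $h_i$ be the Dehn twist about a curve in $P$ enclosing holes $0$ and $i$. Let $h=[\cdots[h_1,h_2],\dots,h_k]$. Define $Y$ by cutting $M$ along $P\times\{1/2\}$ and regluing by $h$. This replaces $Q$ by a handlebody $Q'$ with the same boundary, and $P\times\{0\}$ identifies $\pi_1(Q')$ with $F$. The curve $\partial D_i$ represents an element $\ell_i\in F$, the $i$th longitude of the pure braid $h$. We use two standard facts about these elements.
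\begin{itemize}
\item Every $\ell_i$ lies in $\gamma_kF$, because $h$ is a $k$--fold commutator of framed pure braids.
\item Modulo $x_0$ and $\gamma_{k+1}F$, we have $\ell_0=[\cdots[x_1,x_2],\dots,x_k]^{\pm1}$, because $h_i$ pushes hole $0$ once around hole $i$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{deep}(1)]
The maps $H_1(\partial Q)\to H_1(Q)$ and $H_1(\partial Q)\to H_1(Q')$ are surjections with the same kernel. So the replacement preserves first homology and linking numbers. Since $Q$ lifts to every abelian cover, the same argument identifies the first homology of these covers.

For the signatures, let $N=Q'\cup-Q$, and glue $M\times[0,1]$ to $N\times[0,1]$ along $Q$. This gives a cobordism $X$ from $M\sqcup N$ to $Y$. Each character $\chi$ of $M$ extends over $X$, trivially on $N$. Since $H_1(Q)\to H_1(N)$ is an isomorphism, the Mayer--Vietoris sequence shows that $H_2(X,\cc_\chi)$ comes from the boundary. This includes the case of trivial $\chi$. So the twisted and ordinary signatures of $X$ vanish, and $\sigma(Y,\chi)=\sigma(M,\chi)$.

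Finally, $\pi_1(M)$ and $\pi_1(Y)$ are obtained from $\pi_1(M-\operatorname{int}Q)$ by imposing the relations $\partial D_i=1$ and $\partial D_i=\ell_i$, respectively. The $\ell_i$ lie in $\gamma_k$ of the kernel of the map to $H_1(M)$, so the two quotients $\pi/\gamma_k(\pi')$ agree.
\end{proof}

\subsection{A relation in a cyclic cover}
Write $H(M)=H(Y)=\zz_p\oplus\zz_p$. Let $\widetilde M$ and $\widetilde Y$ be the $p$--fold covers belonging to the character $(1,1)$, and let $t$ generate the deck group. The manifold $\widetilde M$ is a connected sum of $p-1$ copies of $S^1\times S^2$. The space
$$R=H_1(\widetilde M,\cc)=H_1(\widetilde Y,\cc)$$
has a basis $\{e_w\}$, indexed by the nonzero $w\in\zz_p$, with $te_w=e^{2\pi iw/p}e_w$.

Let $v_i\in R$ be the class of $g_i$. The degree $k$ term of the Magnus expansion of $\ell_i$ is a noncommutative polynomial in $k+1$ variables. Substituting $v=(v_0,\dots,v_k)$ in it gives a tensor $\bar\ell_i(v)\in R^{\otimes k}$. Set
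$$T(v)=\sum_{j=0}^{p-1}t^j\Big(\sum_{i=0}^kv_i\otimes\bar\ell_i(v)\Big)\in R^{\otimes(k+1)}.$$

\begin{lemma}\label{nonzero}
The $g_i$ can be chosen so that $T(v)\ne0$.
\end{lemma}

\begin{proof}
The group $\pi_1(M)'$ has finite index in $\pi_1(\widetilde M)$, so its image in $R$ is Zariski dense. Since $T$ is a polynomial function of $v$, it suffices to find one $v\in R^{k+1}$ with $T(v)\ne0$.

Choose $a,b\in\zz_p$ with $a+b+k-1=0$ and with $0,1,a,b$ distinct. At most five values of $a$ are excluded, so this is possible. Let $v=(e_b,e_a,e_1,\dots,e_1)$. Consider the $t$--invariant basis element $e_b\otimes e_a\otimes e_1^{\otimes(k-1)}$. Only the term $i=0$ contributes to its coefficient, and monomials of $\bar\ell_0$ that involve the variable $x_0$ do not contribute. The coefficient of $e_a\otimes e_1^{\otimes(k-1)}$ in $[\cdots[e_a,e_1],\dots,e_1]$ is $1$. So our basis element has coefficient $\pm p$ in $T(v)$.
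\end{proof}

We fix such a choice.

\begin{lemma}\label{relation}
Let $\rho$ be a representation of $\pi_1(\widetilde Y)$ by unipotent upper triangular matrices of size $k+1$, with superdiagonal entries $u_1,\dots,u_k\in R^*$. Then $\langle u_0\otimes u_1\otimes\cdots\otimes u_k,T(v)\rangle=0$ for all $u_0\in R^*$.
\end{lemma}

\begin{proof}
By linearity we may assume that $u_0$ is dual to an embedded sphere $S\subset\widetilde M$. Isotope $S$ so that it meets the lifts of $Q$ in parallel copies of lifts of the $D_i$. The rest of $S$ is a planar surface in $\widetilde Y$. It shows that some product of conjugates of lifts of the $\ell_i^{\pm1}$ is trivial in $\pi_1(\widetilde Y)$. The $j$th lift of $\ell_i$ occurs with total exponent $u_0(t^jv_i)$.

Since $\ell_i\in\gamma_kF$, the image of this lift under $\rho$ is central. It differs from the identity only in the upper right entry, which is $\langle u_1\otimes\cdots\otimes u_k,t^j\bar\ell_i(v)\rangle$. Adding these entries gives the result.
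\end{proof}

\subsection{The atoms of $Y$}

\begin{prop}\label{oneatom}
The group $H(Y)$ is a single atom, and its type $\alpha$ satisfies $\alpha\ne\bar\alpha$.
\end{prop}

\begin{proof}
The linking form is $\pm(x^2+y^2)/p$, which is anisotropic. So the marking of $Y$ is zero. For a nontrivial character $\chi_0$, the number $h^1(Y,\chi_0)=h^1(M,\chi_0)$ is $0$ if $\chi_0$ lies on one of the two coordinate axes, and is $1$ otherwise.

Let $W$ be a reduced junction having $Y$ as a boundary component, and let $\chi_0\in H(Y)$ be nontrivial. By \eqref{proj}, $\chi_0$ extends over $W$. By Lemma~\ref{average}, it has an extension $\chi$ of $p$--power order for which $H^1(W,\cc_\chi)$ injects into $H^1(Y,\cc_{\chi_0})$. Suppose that $\chi_0$ has nonzero components in exactly $r$ blocks. By Proposition~\ref{blocks}, $\chi$ is nontrivial on at least $r+1$ boundary components. Lemma~\ref{euler} gives
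\begin{equation}\label{count}
0\le h^2(W,\chi)\le h^1(W,\chi)+1-r\le h^1(Y,\chi_0)+1-r.
\end{equation}
If $\chi_0$ lies on an axis, this forces $r=1$ and $h^1(W,\chi)=h^2(W,\chi)=0$. So each axis lies in a single block. By duality and the exact sequence of the pair, we also have $H^1(\partial W,\cc_\chi)=0$ in this case.

Suppose that $W$ determines two nonzero blocks. They must be the two axes. Take $\chi_0=(1,1)$, so that $r=2$. By \eqref{count}, $h^2(W,\chi)=0$ and $H^1(W,\cc_\chi)\to H^1(Y,\cc_{\chi_0})$ is an isomorphism. For $0<|c|<p$, the character $\chi^c$ is a Galois conjugate of $\chi$, so it has the same two properties. Also $H^2(W,\cc)=0$. Since the second cohomology of $\pi_1(W)$ injects into that of $W$, we have
\begin{equation}\label{vanish}
H^2(\pi_1(W),\cc_{\chi^c})=0\quad\text{for }|c|<p.
\end{equation}

Let $u_1,\dots,u_k\in R^*$ be eigenvectors of $t$. Each $u_i$ is the restriction of a class in $H^1(Y,\cc_{\chi_0^{w_i}})$, for some nonzero $w_i\in\zz_p$. Choose $c_0,\dots,c_k\in\{0,\dots,p-1\}$ with $c_{i-1}-c_i\equiv w_i\pmod p$. The order of $\chi$ may exceed $p$, and this choice keeps every difference $c_i-c_j$ in the range covered by \eqref{vanish}.

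We construct 1--cochains $f_{ij}$ on $\pi_1(W)$ with values in $\cc_{\chi^{c_i-c_j}}$, for $0\le i<j\le k$. Let $f_{i-1,i}$ be a cocycle that restricts to $u_i$ on $\pi_1(\widetilde Y)$. Then solve
$$\delta f_{ij}=-\sum_{i<l<j}f_{il}\cup f_{lj}$$
by induction on $j-i$. The right side is a cocycle by the earlier equations, and so it is a coboundary by \eqref{vanish}. Put $f_{ii}=1$. These equations say exactly that the upper triangular matrices
$$\rho(g)_{ij}=f_{ij}(g)\,\chi(g)^{c_j}$$
form a representation of $\pi_1(W)$. Its restriction to $\pi_1(\widetilde Y)$ is unipotent, with superdiagonal $u_1,\dots,u_k$. The eigenvectors span $R^*$, so Lemma~\ref{relation} gives $T(v)=0$. This contradicts our choice of the $g_i$. Hence $H(Y)$ is a single atom.

Finally, suppose that $\alpha=\bar\alpha$. Then some reduced junction $W$ has two boundary components equal to $Y$, and matches their character groups by a map $\phi$ that changes the sign of $\beta$. Take $\chi_0=(1,0)$. We saw that $H^1(\partial W,\cc_\chi)=0$, so $\phi(\chi_0)$ also lies on an axis. But then $\beta(\phi\chi_0,\phi\chi_0)=-\beta(\chi_0,\chi_0)$ makes $-1$ a square modulo $p$, which it is not.
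\end{proof}

\begin{proof}[Proof of Theorem~\ref{deep}(2)]
By Proposition~\ref{oneatom}, the coefficient in $\nu$ of the type of $Y_p$ is a homomorphism $f_p\co\widehat\Theta^3_\qq\to\zz$ with $f_p(Y_p)=1$. This type has order $p^2$. So $f_p$ vanishes on every $L(q,1)$ with $q$ prime, and hence on every $M_q$. It also vanishes on $Y_q$ for $q\ne p$. Together the $f_p$ define a homomorphism to $\zz^\infty$ that takes the classes $Y_p\cs-M_p$ to a basis.
\end{proof}

\end{document}
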